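\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\DeclareMathOperator{\rank}{rank}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Wiener-Pitt sets for positive measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $G$ be a locally compact Abelian group, and let $\mu\in M(G)$ have $\widehat\mu(\widehat G)\subset\{a_n:n\in\mathbb N\}\cup\{0\}$, where $a_n$ decreases to $0$. The known conditions on $(a_n)$ that force $\mu$ to have natural spectrum require $1/a_n$ to grow like a tower of height $n$.

We prove that for positive measures it is enough that $a_{n+1}\le a_n^{n^\delta}$ for some $\delta>0$ and all large $n$, so that $a_n=2^{-n!}$ will do. This is close to best possible: no condition of the form $a_{n+1}\le a_n^{1+o(1)}$ excludes the Wiener-Pitt phenomenon, even for probability measures whose transform vanishes at infinity.
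\end{abstract}
\subjclass[2010]{Primary 43A10; Secondary 43A25, 05C50.}
\keywords{Natural spectrum, Wiener--Pitt phenomenon, positive definite functions, least eigenvalue.}
\maketitle

\section{Introduction}

Let $G$ be a locally compact Hausdorff Abelian group with dual group $\Gamma$. We write $M(G)$ for the convolution algebra of complex regular Borel measures on $G$, and $\Delta(M(G))$ for its space of characters. The spectrum and the Fourier-Stieltjes transform of $\mu\in M(G)$ are
\[
\sigma(\mu)=\{\chi(\mu):\chi\in\Delta(M(G))\}\quad\text{and}\quad\widehat\mu(\gamma)=\int\overline{\gamma}\,d\mu .
\]
Evaluating the transform at a point is a character, so $\sigma(\mu)$ contains the closure of $\widehat\mu(\Gamma)$. When it contains nothing more, $\mu$ has \textbf{natural spectrum} \cite{Zafran}. Every non-discrete group carries measures for which this fails. This is the \textbf{Wiener-Pitt phenomenon} \cite{wp}, and its most familiar instances are positive measures, namely Riesz products \cite{graham}.

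Ohrysko and Wojciechowski \cite{ow} call a compact set $K\subset\mathbb C$ a \textbf{Wiener-Pitt set} if every measure with $\widehat\mu(\Gamma)\subset K$ has natural spectrum, and they constructed infinite examples for $G=\mathbb T$. The basic case is $K=\{a_n:n\in\mathbb N\}\cup\{0\}$ with $a_n$ decreasing to $0$. Every such set contains the range of the transform of a non-zero singular measure \cite{o}, and the question is how quickly $a_n$ must decrease to control the spectrum.

Ohrysko, Sanders and Wojciechowski \cite{osw} showed that on any compact group some gap condition $a_{n+1}\le\varepsilon(a_n)a_n$ suffices for measures of norm at most $1$ that are \textbf{strongly continuous}, meaning that $|\mu|$ vanishes on all cosets of closed subgroups of infinite index. For groups of exponent $2$ they later removed both restrictions.

\begin{thm}[{\cite[Theorem 1.1]{osw2}}]\label{old}
There is $\varepsilon:(0,1]\to(0,1]$ with $\varepsilon(x)^{-1}\le\exp(\exp(x^{-1-o(1)}))$ such that the following holds. If $a_n\in(0,1]$ and $a_{n+1}\le\varepsilon(a_n)a_n$ for all $n$, then $\{a_n:n\in\mathbb N\}\cup\{0\}$ is a Wiener-Pitt set for every compact group of exponent $2$.
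\end{thm}

In these results $1/a_n$ grows at least like a tower of exponentials of height about $n$. In the other direction, Riesz products show only that $\varepsilon$ cannot be bounded away from $0$; see \cite[\S1]{osw2}. Our aim is to close nearly all of this gap for positive measures, on all groups and with no assumption on continuity or norm.

\begin{thm}\label{main}
Suppose that $\delta>0$ and that $(a_n)$ is a strictly decreasing sequence in $(0,1]$ with
\begin{equation}\label{gap}
a_{n+1}\le a_n^{n^\delta}\quad\text{for all sufficiently large }n.
\end{equation}
Then, for every locally compact Abelian group $G$, every positive $\mu\in M(G)$ with $\widehat\mu(\Gamma)\subset\{a_n:n\in\mathbb N\}\cup\{0\}$ has natural spectrum.
\end{thm}

\begin{thm}\label{counter}
In each of the following cases there are a decreasing positive null sequence $(a_n)$ with the stated property and a probability measure $\mu\in M(G)$ without natural spectrum, such that $\widehat\mu\in c_0(\Gamma)$ and $\widehat\mu(\Gamma)\subset\{a_n:n\in\mathbb N\}\cup\{0\}$.
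\begin{enumerate}[label=(\roman*)]
\item $G=(\mathbb Z/2\mathbb Z)^{\mathbb N}$ and $a_{n+1}\le\varepsilon(a_n)a_n$ for all $n$, where $\varepsilon:(0,1]\to(0,1]$ is any given function with $\varepsilon(x)=x^{o(1)}$ as $x\to0$.
\item $G=\mathbb T$ and $a_{n+1}/a_n\to0$.
\end{enumerate}
\end{thm}

A null sequence obeying the gap condition with $\varepsilon(x)=x^{(\log\log 1/x)^\delta}$ for small $x$ eventually has $\log\log 1/a_n\ge n$, and so satisfies (\ref{gap}). Thus, for positive measures,
\[
\varepsilon(x)=x^{(\log\log 1/x)^{\delta}}\text{ is sufficient for every }\delta>0,\quad\text{while}\quad\varepsilon(x)=x^{o(1)}\text{ never is.}
\]
The measures in Theorem \ref{counter} are strongly continuous, so the second assertion also restricts the functions that can appear in Theorem \ref{old} and in \cite[Theorem 2]{osw}.

The arguments of \cite{ow,osw,osw2} round an almost integer-valued transform while controlling its norm. Such rounding needs exponentially small errors \cite{mela}, which is the source of the towers. We instead regard the characters as unit vectors in $L^2(\mu)$. Their inner products define graphs whose least eigenvalue is not very negative, and a theorem of Jin, Milojevi\'c, Tomon and Zhang \cite{jmtz} finds large cliques in these graphs. The cliques produce a small family of closed subgroups of $G$. When a convolution power of $\mu$ is cut along these subgroups, each piece turns out to have its transform in $\ell^p$ of a quotient of $\Gamma$.

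If $\Gamma$ is discrete and torsion-free and $\mu$ is strongly continuous, then no subgroups arise and a fixed exponent can replace $n^\delta$. We treat this case first, in \S\ref{sec.torsion}. Theorem \ref{main} is deduced in \S\ref{sec.general} from the more precise Theorem \ref{refined}, and Theorem \ref{counter} is proved in \S\ref{sec.counter}.

Two questions are left open. We do not know whether a fixed exponent suffices in (\ref{gap}) for all groups. Nor do we know whether Theorem \ref{main} holds for all complex measures; our proof depends on positivity throughout.

\section{The torsion-free case}\label{sec.torsion}

In this section and the next $G$ is compact unless we say otherwise. We write $m_H$ for Haar probability measure on a closed subgroup $H$, and $\Lambda^\perp\le G$ for the annihilator of $\Lambda\le\Gamma$.

Dividing a sequence in $(0,1]$ by one of its terms, and discarding the earlier terms, preserves any inequality $a_{n+1}\le a_n^\lambda$ with $\lambda\ge1$. We may therefore assume that $\mu$ is a probability measure and that $f:=\widehat\mu$ takes values in
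\[
K:=\{a_n:n\ge0\}\cup\{0\},\quad\text{where }1=a_0>a_1>\cdots\text{ and }a_n\to0 .
\]
Let $\theta_n$ be the distance from $a_n$ to the rest of $K$, and put $U_n:=\{\gamma:f(\gamma)\ge a_n\}$. The set $U_0$ is a subgroup, and $\mu$ is carried by $U_0^\perp$.

Write $u_\gamma$ for the character $\gamma$ regarded as a function on $G$, and $e_\Lambda$ for the indicator function of $\Lambda^\perp$. Norms and inner products of functions are those of $L^2(\mu)$ by default, so $\langle u_\gamma,u_{\gamma'}\rangle=f(\gamma-\gamma')$. For any positive $\nu\in M(G)$, multiplication by $e_\Lambda$ is the orthogonal projection of $L^2(\nu)$ onto the vectors fixed by multiplication by every $u_\lambda$, $\lambda\in\Lambda$. Hence, by the mean ergodic theorem,
\begin{equation}\label{ergodic}
e_\Lambda w\text{ lies in the closed convex hull of }\{u_\lambda w:\lambda\in\Lambda\}\quad\text{for }w\in L^2(\nu).
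\end{equation}

For $n\ge1$, a set $S\subset\Gamma$ is \textbf{$n$-separated} if $f(s-s')\le a_n$ for all distinct $s,s'\in S$, and is an \textbf{$n$-clique} if equality always holds. If all $n$-separated subsets of a set $E$ have at most $k$ elements, then by taking a maximal one we see that $E$ is covered by $k$ translates of $U_{n-1}$. For a finite non-empty $C\subset\Gamma$ put $w_C:=|C|^{-1}\sum_{c\in C}u_c$.

\begin{lem}\label{bessel}
\begin{enumerate}[label=(\roman*)]
\item If $C$ is an $n$-clique of size $k$, then $\|w_C\|^2=a_n+(1-a_n)/k$, and $\sum_{c\in C}|\langle u_c-w_C,z\rangle|^2\le\|z\|^2$ for every $z$.
\item Suppose that $z,v_1,\dots,v_k$ lie in the unit ball of a Hilbert space, that $\operatorname{Re}\langle v_i,z\rangle\ge\theta>0$ for all $i$, and that $\operatorname{Re}\langle v_i,v_j\rangle\le\theta^2/2$ for $i\ne j$. Then $k\le2\theta^{-2}$.
\end{enumerate}
\end{lem}
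\begin{proof}
In (i) the norm is found by expanding, and the Gram matrix of the vectors $u_c-w_C$ is $1-a_n$ times an orthogonal projection. In (ii) we have $k^2\theta^2\le\|\sum_iv_i\|^2\le k+k^2\theta^2/2$.
\end{proof}

Our source of cliques is the following result, which is the case $\gamma=1/20$ of \cite[Theorem 1.2]{jmtz}. It was used there to give a polynomial bound in Chowla's cosine problem.

\begin{thm}[Jin, Milojevi\'c, Tomon and Zhang]\label{clique}
For all sufficiently large $d$, a graph with average degree $d$ and least adjacency eigenvalue at least $-d^{1/20}$ contains a clique of size at least $d^{4/5}$.
\end{thm}

We call a subgroup $\Lambda\le\Gamma$ \textbf{$n$-flat} if
\begin{equation}\label{flat}
|\mu(\Lambda^\perp)-a_n|\le\frac{\theta_n^2}{8}\quad\text{and}\quad|\langle u_\gamma,e_\Lambda\rangle-\mu(\Lambda^\perp)|\ge\frac{\theta_n}{2}\ \text{ for all }\gamma\notin\Lambda .
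\end{equation}
For example $U_0$ is $0$-flat, and by the second condition it lies in every $n$-flat subgroup.

The next proposition turns cliques into flat subgroups. Sorting large cliques into classes is an idea from the structure theory of graphs with bounded least eigenvalue \cite{kky}. The use of stabilisers of limit vectors is modelled on Host's proof of the idempotent theorem \cite{host}.

\begin{prop}\label{level}
There is an absolute constant $c_0\in(0,1/2)$ with the following property. Suppose that $n\ge1$ and that $a:=a_n$ satisfies $a\le c_0$, $a_{n-1}\ge2a$ and $a_{n+1}\le a^{41}$. Then there is a family $\mathcal L_n$ of at most $8a^{-2}$ subgroups of $\Gamma$ such that
\begin{enumerate}[label=(\alph*)]
\item every member of $\mathcal L_n$ is $n$-flat and contains an $n$-clique of size at least $a^{-3}$;
\item $U_n$ is covered by at most $a^{-41}$ sets, each of which is a translate of $U_{n-1}$ or a coset of a member of $\mathcal L_n$.
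\end{enumerate}
\end{prop}
\begin{proof}
We use freely that $a$ is small. Note that $a/2\le\theta_n\le a$. Put $k:=\lceil a^{-16}\rceil$, and let $\mathcal C$ be the set of $n$-cliques of size $k$.

\emph{Classes of cliques.} Let $C,C'\in\mathcal C$. By Lemma \ref{bessel}(i), whenever $\|z\|\le1$ some $c\in C$ has $|\langle u_c-w_C,z\rangle|\le a^8$. Using this once for $C$ and once for $C'$ shows that $\langle w_C,w_{C'}\rangle$ is within $2a^8$ of $K$. Its modulus is at most $a+1/k$, so the relevant point of $K$ is either $a$ or at most $a_{n+1}$. Therefore
\begin{equation}\label{dichotomy}
\text{either}\quad\|w_C-w_{C'}\|\le3a^4,\quad\text{or}\quad|\langle w_C,w_{C'}\rangle|\le3a^8\text{ and }\|w_C-w_{C'}\|\ge\sqrt a .
\end{equation}
It follows that the first alternative defines an equivalence relation on $\mathcal C$. Since $w_{\gamma+C}=u_\gamma w_C$, translation permutes the classes. Let $\mathcal L_n$ be the set of stabilisers of classes.

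\emph{The coset of a class.} Let $C\in\mathcal C$, let $\Lambda$ be the stabiliser of its class, and write $w=w_C$ and $e=e_\Lambda$. By (\ref{ergodic}) we have $\|w-ew\|\le3a^4$. The average of $\langle w,u_\gamma|w|^2\rangle$ over $\gamma\in C$ is $\int|w|^4d\mu\ge a^2$, so some $\gamma_C\in C$ has $|\langle w,z\rangle|\ge a^2$, where $z:=u_{\gamma_C}|w|^2$. By Lemma \ref{bessel}(i), all but at most $4a^{-4}$ elements $c\in C$ satisfy
\[
|\langle u_cw,u_{\gamma_C}w\rangle|=|\langle u_c,z\rangle|\ge a^2/2 ,
\]
and by (\ref{dichotomy}) these elements lie in $\gamma_C+\Lambda$. In particular $\Lambda$ contains an $n$-clique of size at least $k/2$. Moreover $\|ew-u_{\gamma_C}e\|\le8a^{-4}/k$, and so
\begin{equation}\label{close}
\|w_C-u_{\gamma_C}e\|\le4a^4 .
\end{equation}
This gives $|\mu(\Lambda^\perp)-a|\le9a^4$. Also $\langle u_\gamma,e\rangle=\langle u_\gamma u_{\gamma_C}e,u_{\gamma_C}e\rangle$ is within $8a^4$ of $\langle u_\gamma w,w\rangle$, so it has modulus at most $9a^4$ when $\gamma\notin\Lambda$. This proves (a).

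If $C'$ is equivalent to $C$, then (\ref{close}) gives $\|u_{\gamma_{C'}-\gamma_C}w-w\|\le11a^4$, and hence $\gamma_{C'}-\gamma_C\in\Lambda$. Thus the coset $\gamma_C+\Lambda$ depends only on the class, and it meets every clique in the class.

\emph{Counting.} By translating a clique, we see that each $e_\Lambda$ with $\Lambda\in\mathcal L_n$ is within $4a^4$ of some $w_C$ whose class has stabiliser $\Lambda$. Hence $\langle e_\Lambda,e_{\Lambda'}\rangle\le9a^4$ for distinct $\Lambda,\Lambda'\in\mathcal L_n$. Since $\langle e_\Lambda,1\rangle\ge a/2$, Lemma \ref{bessel}(ii) gives $|\mathcal L_n|\le8a^{-2}$.

If $C\subset U_n$ then $\langle w_C,1\rangle\ge a$. By the same lemma and (\ref{dichotomy}), at most $2a^{-2}$ classes contain such a clique. Remove their cosets from $U_n$. The set $E$ that remains contains no member of $\mathcal C$.

Suppose that $S\subset E$ is $n$-separated and has size $N:=\lceil a^{-40}\rceil$. Join $s,s'\in S$ when $f(s-s')=a$, and let $A$ be the adjacency matrix and $d$ the average degree of this graph. The Gram matrix of $(u_s)_{s\in S}$ is $I+aA+B$, where $B$ has entries in $[0,a^{41}]$ and so has operator norm at most $1$. Hence the least eigenvalue of $A$ is at least $-2/a$. Furthermore
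\[
N^2a^2\le\Big(\sum_{s\in S}f(s)\Big)^2\le\Big\|\sum_{s\in S}u_s\Big\|^2\le2N+aNd ,
\]
so $d\ge a^{-38}$. Theorem \ref{clique} now gives a clique of size at least $a^{-30}\ge k$, which is a contradiction. So $E$ is covered by at most $a^{-40}$ translates of $U_{n-1}$, and (b) follows.
\end{proof}

\begin{thm}\label{torsionfree}
Suppose that $G$ is compact with torsion-free dual, and that $(a_n)$ is a strictly decreasing sequence in $(0,1]$ with $a_{n+1}\le a_n^{41}$ for all $n$. If $\mu\in M(G)$ is positive and strongly continuous with $\widehat\mu(\Gamma)\subset\{a_n:n\in\mathbb N\}\cup\{0\}$, then some convolution power of $\mu$ has a continuous density.
\end{thm}
\begin{proof}
Normalise as above. Passing to a convolution power, we may assume that $a_1\le c_0$, so that Proposition \ref{level} applies to every $n\ge1$. If $\mu(\Lambda^\perp)>0$, then $\Lambda$ is finite by strong continuity, and hence trivial. So $U_0=\{0\}$ and every $\mathcal L_n$ is empty. It follows that $|U_n|\le\prod_{i\le n}a_i^{-41}\le a_n^{-43}$, and therefore $f\in\ell^{44}(\Gamma)$.
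\end{proof}

\section{The general case}\label{sec.general}

We keep the notation of \S\ref{sec.torsion} and assume (\ref{gap}). Implied constants may now depend on $\mu$, $K$ and $\delta$. Flat subgroups can no longer be ruled out, and our task is to understand how they fit together. First we show that $f$ is constant on a flat subgroup away from a small exceptional set.

\begin{lem}\label{exceptional}
Suppose that $n\ge1$ and that $\Lambda$ is $n$-flat, and put $Z_\Lambda:=\{\lambda\in\Lambda:f(\lambda)\ne a_n\}$. Then every $n$-separated subset of $Z_\Lambda$ has at most $16\theta_n^{-2}$ elements.
\end{lem}
\begin{proof}
For $s$ in such a subset put $v_s:=u_s(1-e_\Lambda)$. For $s\ne s'$ we have $\langle v_s,v_{s'}\rangle=f(s-s')-\mu(\Lambda^\perp)\le\theta_n^2/8$. The number $\langle v_s,1\rangle=f(s)-\mu(\Lambda^\perp)$ is real and has modulus at least $\theta_n/2$. Split the set according to its sign, and apply Lemma \ref{bessel}(ii) with $z=\pm1$.
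\end{proof}

\subsection*{The largest values}
Proposition \ref{level} applies to all but finitely many $n$. For the remaining values a qualitative substitute is enough. We obtain it from M\'ela's theorem \cite[Th\'eor\`eme 1(a)]{mela}, in the form recorded in \cite[Theorem 2.1]{osw2}, combined with Cohen's idempotent theorem \cite{cohen}.

\begin{thm}[M\'ela, Cohen]\label{mela}
Suppose that $M\ge1$, that $\nu\in M(G)$ has $\|\nu\|\le M$, and that $A\subset\Gamma$ has $\|\widehat\nu-1_A\|_\infty\le(1+\sqrt2)^{-(M+2)}$. Then $A$ is a finite Boolean combination of cosets of subgroups of $\Gamma$.
\end{thm}

\begin{lem}\label{top}
For every $n$, the set $A_n:=\{\gamma:f(\gamma)=a_n\}$ is covered by finitely many cosets of subgroups, each of which is $i$-flat for some $i\le n$.
\end{lem}
\begin{proof}
For $N>n$ let
\[
P_N(x):=\frac{x}{a_n}\prod_{0\le l\le N,\ l\ne n}\frac{x-a_l}{a_n-a_l}.
\]
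Then $\|P_N(\mu)\|\le(2/\theta_n)^{N+1}$ and $\|P_N(f)-1_{A_n}\|_\infty\le a_{N+1}\theta_n^{-(N+1)}$. By (\ref{gap}), $\log1/a_N$ grows faster than any exponential in $N$, so Theorem \ref{mela} applies when $N$ is large.

Thus $A_0,\dots,A_n$ are Boolean combinations of finitely many cosets. Let $\mathcal S$ be the set of subgroups involved. For a subgroup $\Sigma$, let $\Sigma'$ be its intersection with all those members of $\mathcal S$ that meet it in a subgroup of finite index. On any coset of $\Sigma'$, the functions $1_{A_0},\dots,1_{A_n}$ are constant outside finitely many exceptional cosets. These are cosets of groups $\Sigma'\cap\Theta$, $\Theta\in\mathcal S$, of infinite index in $\Sigma'$.

Start with $\Sigma=\Gamma$, split it into cosets of $\Sigma'$, and keep those on which the constant value of $1_{A_n}$ is $1$. Repeat this inside every exceptional coset. Each round increases the number of members of $\mathcal S$ containing the current subgroup, so the process stops. The finitely many cosets that were kept cover $A_n$.

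Let $\gamma+\Sigma'$ be one of them and write $e=e_{\Sigma'}$. It suffices to find an $i$-flat subgroup containing $\Sigma'$ with $i\le n$. Take an invariant mean on $\Sigma'$; it vanishes on cosets of infinite index. By (\ref{ergodic}) the means of $f(\gamma+\cdot)$ and of $f$ are $\langle u_\gamma,e\rangle$ and $\|e\|^2$. The first equals $a_n$, so the second is at least $a_n$. Hence for some $i\le n$ we have $f=a_i$ on $\Sigma'$ outside its exceptional cosets, and $\|e\|^2=a_i$. If $i=0$ then $\Sigma'\subset U_0$ and we are done.

Otherwise we can choose arbitrarily large $i$-cliques $C\subset\Sigma'$ greedily. They satisfy $\|w_C-e\|^2=(1-a_i)/|C|$, so Lemma \ref{bessel}(i) shows that $\langle u_\lambda,e\rangle\in K$ for every $\lambda\in\Gamma$. This number equals $a_i$ exactly when $\lambda$ lies in the subgroup $\Lambda:=\{\lambda:u_\lambda e=e\}$. We have $\Sigma'\subset\Lambda$ and $e_\Lambda=e$ in $L^2(\mu)$, so $\Lambda$ is $i$-flat.
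\end{proof}

\subsection*{Flats and blocks}
Fix $n_0\ge1$ such that Proposition \ref{level} applies for all $n\ge n_0$, and for these $n$ let $\mathcal L_n$ be the family it provides. Put $\mathcal L_0:=\{U_0\}$. For $1\le i<n_0$, let $\mathcal L_i$ consist of the $i$-flat subgroups used in Lemma \ref{top} to cover the sets $A_n$ with $n<n_0$.

From now on a \textbf{flat of level $n$} is a member of $\mathcal L_n$, and a \textbf{block of level $n$} is a coset of such a flat. By (\ref{flat}), a flat of larger level has a strictly smaller value of $\mu(\Lambda^\perp)$. So the level is well defined, and no flat lies in a block of smaller level.

By Lemma \ref{top} and Proposition \ref{level}(b), the set $U_n$ is covered by $O(\prod_{i\le n}a_i^{-41})=O(a_n^{-43})$ blocks of level at most $n$. Together with Lemma \ref{exceptional}, this allows us to fix a non-decreasing sequence of integers $Q_n=O(a_n^{-45})$ such that
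\begin{enumerate}[label=(Q\arabic*)]
\item\label{q1} $Q_n\ge16\theta_n^{-2}$;
\item\label{q2} $U_n$ is covered by at most $Q_n$ blocks of level at most $n$;
\item\label{q3} if $\Lambda$ is a flat of level $n\ge1$, then $Z_\Lambda$ is covered by at most $Q_n$ blocks of level less than $n$.
\end{enumerate}

\begin{lem}\label{meet}
Suppose that $W$ and $V$ are blocks of level at most $n$, and that $W\not\subset V$. Then $W\cap V$ is a disjoint union of at most $R_n:=(2Q_n^2)^n$ blocks, each of smaller level than $W$.
\end{lem}
\begin{proof}
Write $Q=Q_n$. We first claim that if $\Lambda\not\subset\Lambda'$ are flats of levels $i,i'\le n$, then $\Lambda\cap\Lambda'$ is covered by at most $2Q^2$ blocks of level less than $i$. Here $i\ge1$, since $U_0\subset\Lambda'$.

Suppose not, and take $\gamma\in\Lambda\setminus\Lambda'$. By \ref{q3} we can choose $Q$ points of $\Lambda\cap\Lambda'$ and then $Q$ points of $\gamma+(\Lambda\cap\Lambda')$, each lying outside $c+Z_\Lambda$ for every point $c$ chosen before it. Since $0\in Z_\Lambda$ these points are distinct, and they form an $i$-clique $C$. The inner product $\langle u_c,e_{\Lambda'}\rangle$ equals $\mu(\Lambda'^\perp)$ on the first half of $C$ and $\langle u_\gamma,e_{\Lambda'}\rangle$ on the second. By (\ref{flat}) and Lemma \ref{bessel}(i) we get $2Q(\theta_{i'}/4)^2\le1$. This contradicts \ref{q1} and proves the claim.

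Now let $W$ and $V$ be cosets of flats $\Lambda_1$ and $\Lambda'$. We may assume that they meet, so $\Lambda_1\not\subset\Lambda'$. Given flats $\Lambda_1,\dots,\Lambda_r$, put $\Sigma_r:=\Lambda'\cap\Lambda_1\cap\dots\cap\Lambda_r$. If $\Sigma_r\ne\Lambda_r$, then one of the other flats in this intersection does not contain $\Lambda_r$. By the claim, $\Sigma_r$ is covered by at most $2Q^2$ blocks of smaller level than $\Lambda_r$. An invariant mean on $\Sigma_r$ gives one of these blocks mass at least $1/(2Q^2)$; this is Neumann's covering lemma \cite{neumann}. Taking $\Lambda_{r+1}$ to be the corresponding flat, we have $[\Sigma_r:\Sigma_{r+1}]\le2Q^2$.

The levels decrease strictly, so after at least one and at most $n$ steps we reach $\Sigma_r=\Lambda_r$. This flat has index at most $R_n$ in $\Sigma_1$, and $W\cap V$ is a coset of $\Sigma_1$.
\end{proof}

For the next two results fix $M\in\{3,4\}$ and put $\nu:=\mu^{*M}$.

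\begin{lem}\label{dominate}
If $\Lambda$ is a flat of level at most $n$, where $n\ge1$, then $\nu*m_{\Lambda^\perp}$ is bounded above by a sum of at most $Q_n^{7n^3}$ measures of the form $m_{\Lambda'^\perp}$, where the $\Lambda'$ are flats contained in $\Lambda$, not necessarily distinct.
\end{lem}
\begin{proof}
Write $Q=Q_n$ and $R=R_n$. Let $W$ be a block of level $i\le n$, and let $Y=V_1\cup\dots\cup V_q$ be a union of $q\le Q$ blocks of level at most $n$. We claim that $1_{W\setminus Y}$ is a sum of at most $(2QR)^i$ terms $\pm1_{W'}$, with $W'\subset W$ a block of level at most $i$. We claim also that if no $V_l$ contains $W$, then $1_{W\cap Y}$ is such a sum with all levels less than $i$.

Indeed, if some $V_l$ contains $W$ then $1_{W\setminus Y}=0$. Otherwise
\[
1_W-1_{W\setminus Y}=1_{W\cap Y}=\sum_{l=1}^q1_{(W\cap V_l)\setminus(V_1\cup\dots\cup V_{l-1})},
\]
and Lemma \ref{meet} splits each $W\cap V_l$ into at most $R$ blocks of level less than $i$. There are none if $i=0$. Both claims follow by induction on $i$.

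If $\Lambda=U_0$, then $\nu*m_{\Lambda^\perp}=m_{\Lambda^\perp}$. If $\Lambda$ has level $i\ge1$, apply the second claim with $W=\Lambda$ and with $Y$ the cover of $Z_\Lambda$ in \ref{q3}. This writes $1_{\Lambda\cap Y}=\sum_k\pm1_{\gamma_k+\Lambda_k}$ with at most $B:=(2QR)^n$ terms, where the $\Lambda_k\subset\Lambda$ are flats of level less than $i$. Since $f=a_i$ on $\Lambda\setminus Y$,
\[
f^M1_\Lambda=a_i^M1_\Lambda+\sum_k\pm(f^M-a_i^M)1_{\gamma_k+\Lambda_k}.
\]
Now $1_{\gamma_k+\Lambda_k}$ is the transform of $u_{\gamma_k}m_{\Lambda_k^\perp}$. Passing to measures and taking total variations gives
\[
\nu*m_{\Lambda^\perp}\le m_{\Lambda^\perp}+\sum_k\big(\nu*m_{\Lambda_k^\perp}+m_{\Lambda_k^\perp}\big).
\]
By induction $(3B)^i$ Haar measures suffice, and $3B\le Q^{7n^2}$.
\end{proof}

\subsection*{Cutting along the subgroups}
Let $\Lambda$ be a flat of level $n\ge n_0$, and let $C\subset\Lambda$ be a finite $n$-clique of size at least $a_n^{-3}$. Since $w_C=1$ on $\Lambda^\perp$,
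\[
\nu(\Lambda^\perp)\le\int|w_C|^2d\nu\le a_n^M+|C|^{-1}\le2a_n^3 .
\]
As $|\mathcal L_n|\le8a_n^{-2}$, the sum of $\nu(\Lambda^\perp)$ over all flats is finite. For a finite set $J$ of flats put
\[
G_J:=\bigcap_{\Lambda\in J}\Lambda^\perp\setminus\bigcup_{\Lambda\notin J}\Lambda^\perp ,
\]
where the union is over flats, and let $\Xi_J$ be the subgroup generated by the members of $J$. The sets $G_J\subset\Xi_J^\perp$ are disjoint, and there are countably many of them. By the Borel--Cantelli lemma their union carries $\nu$. Let $\omega_J$ be the restriction of $\nu$ to $G_J$. Its transform is constant on cosets of $\Xi_J$.

\begin{prop}\label{lp}
There is an integer $p$, depending only on $\delta$, such that $\widehat{\omega_J}\in\ell^p(\Gamma/\Xi_J)$ for every $J$.
\end{prop}
\begin{proof}
Write $\omega=\omega_J$ and $\Xi=\Xi_J$. In this proof norms and inner products are those of $L^2(\nu)$. The measure $\omega$ is symmetric, so $\widehat\omega$ is real. By construction,
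\begin{equation}\label{null}
\omega(\Lambda^\perp)=0\quad\text{for every flat }\Lambda\not\subset\Xi .
\end{equation}
Let $\tau>0$ be small. Let $S\subset\Gamma$ be a finite set, with elements distinct modulo $\Xi$, on which $\widehat\omega$ has constant sign and modulus at least $\tau$. Then $\langle u_s,z\rangle\ge\tau$ for all $s\in S$, where $z$ is one of $\pm1_{G_J}$. We shall bound $|S|$ by a power of $1/\tau$, using two facts.

\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item\label{A} For $i\ge1$, a block $\gamma+\Lambda$ of level at most $i$ contains at most $Q_i^{7i^3}\tau^{-2}$ points of $S$.

Put $\Sigma:=\Lambda\cap\Xi$. The measure $\omega*m_{\Lambda^\perp}$ is carried by $\Sigma^\perp$ and is bounded by the sum in Lemma \ref{dominate}. Consider a term $m_{\Lambda'^\perp}$ of that sum. If $\Lambda'\not\subset\Xi$, then $\omega*m_{\Lambda^\perp}$ gives no mass to $\Lambda'^\perp$, by (\ref{null}) and because $\Lambda^\perp\subset\Lambda'^\perp$. Such a term can be dropped. If $\Lambda'\subset\Xi$, then $\Sigma^\perp\subset\Lambda'^\perp$, and the restriction of the term to $\Sigma^\perp$ is at most $m_{\Sigma^\perp}$. Hence
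\[
|(u_{-\gamma}\omega)*m_{\Lambda^\perp}|\le\omega*m_{\Lambda^\perp}\le Q_i^{7i^3}m_{\Sigma^\perp}.
\]
The measure on the left has mass at most $1$. Parseval's theorem on $\Sigma^\perp$ therefore gives $\sum_{\lambda\in\Lambda/\Sigma}|\widehat\omega(\gamma+\lambda)|^2\le Q_i^{7i^3}$, which proves \ref{A}.

\item\label{B} If $W=\gamma+\Lambda$ is a block of level $i\ge1$, then $S\cap W$ is covered by at most $2Q_i^2\tau^{-2}$ blocks of level less than $i$.

If $S\cap W$ has at most one point, a coset of $U_0$ will do. Otherwise $\Lambda\not\subset\Xi$, and so $e_\Lambda z=0$. Let $C$ be a maximal $i$-clique in $S\cap W$, and put $k=|C|$. For $\lambda\in\Lambda$ and $c'\in C$, the set $\lambda-c'+C$ is an $i$-separated subset of $\Lambda$. By Lemma \ref{exceptional} and \ref{q1} it has at most $Q_i$ points in $Z_\Lambda$. Since $f\ge0$,
\[
\langle u_\lambda w_C,w_C\rangle=\frac1{k^2}\sum_{c,c'\in C}f(\lambda+c-c')^M\ge a_i^M-\frac{Q_i}{k}.
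\]
By (\ref{ergodic}) the same lower bound holds for $\|e_\Lambda w_C\|^2$. As $\|w_C\|^2\le a_i^M+1/k$, we obtain
\[
\tau^2\le|\langle w_C,z\rangle|^2\le\|w_C\|^2-\|e_\Lambda w_C\|^2\le\frac{2Q_i}{k}.
\]
By maximality $S\cap W\subset C+Z_\Lambda$, and \ref{B} follows from \ref{q3}.
\end{enumerate}

Choose $n$ with $a_{n+1}\le\tau^2/2<a_n$. Then $n$ is large and $Q_n=O(\tau^{-90})$. By Lemma \ref{bessel}(ii), an $(n+1)$-separated subset of $S$ has at most $2\tau^{-2}$ elements. So by \ref{q2} the set $S$ is covered by at most $2Q_n\tau^{-2}$ blocks of level at most $n$.

Put $j:=\lceil4/\delta\rceil$. After $j$ rounds of applying \ref{B} to the blocks of level greater than $n-j$, we have covered $S$ by at most $(2Q_n^2\tau^{-2})^{j+1}$ blocks of level at most $n-j$. By (\ref{gap}),
\[
\log1/a_n\ge(n-j)^4\log1/a_{n-j},
\]
so $Q_{n-j}^{7n^3}\le1/a_n\le2\tau^{-2}$ once $n$ is large. Now \ref{A} gives $|S|=O(\tau^{-182(j+1)-4})$. Summing over dyadic values of $\tau$ shows that we may take $p=200(j+1)$.
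\end{proof}

\begin{thm}\label{refined}
Suppose that $G$ is compact and that $\mu$ satisfies the hypotheses of Theorem \ref{main}. Then every complex measure $\kappa\ll\mu$ has natural spectrum. If $\mu$ is also strongly continuous, then $\mu^{*N}\in L^1(G)$ for some $N$ depending only on $\delta$.
\end{thm}
\begin{proof}
We may assume that $\mu$ is non-zero and normalised as above. Let $\chi\in\Delta(M(G))$, and consider the idempotents $\eta\in M(G)$ with $\chi(\eta)=1$. The supports of their transforms are non-empty, and this family of sets is closed under finite intersections. It therefore lies in an ultrafilter on $\Gamma$. Taking the limit of the transform along this ultrafilter defines a character $\psi$ with $\psi(\kappa)\in\overline{\widehat\kappa(\Gamma)}$. We shall show that $\chi(\kappa)=\psi(\kappa)$.

By considering $\eta$ and $\delta_0-\eta$, we see that $\chi$ and $\psi$ agree on all idempotents. For a closed subgroup $H$, the idempotents $u_\gamma m_H$ span a dense subspace of $L^1(H)$. So $\chi$ and $\psi$ agree on $L^1(H)$.

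Let $M\in\{3,4\}$. Since $\kappa^{*M}\ll\nu$, we have a norm-convergent decomposition $\kappa^{*M}=\sum_J\kappa_J$, where $\kappa_J\ll\omega_J$ is the restriction to $G_J$. For $r\ge p$, Proposition \ref{lp} gives $\omega_J^{*r}\in L^1(\Xi_J^\perp)$, and hence $\kappa_J^{*r}\in L^1(\Xi_J^\perp)$. Thus $\chi(\kappa_J)^r=\psi(\kappa_J)^r$ for $r=p$ and $r=p+1$, which forces $\chi(\kappa_J)=\psi(\kappa_J)$. Summing over $J$ gives $\chi(\kappa)^M=\psi(\kappa)^M$ for $M=3$ and $M=4$. Therefore $\chi(\kappa)=\psi(\kappa)$.

If $\mu$ is strongly continuous, then so is $\nu=\mu^{*3}$. In that case $\Xi_J$ is finite whenever $\omega_J\ne0$, so every $\widehat{\omega_J}$ lies in $\ell^p(\Gamma)$. By H\"older's inequality each product $\omega_{J_1}*\dots*\omega_{J_p}$ lies in $L^1(G)$, and so does their sum $\mu^{*3p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $bG$ be the Bohr compactification of $G$. Pushing measures forward embeds $M(G)$ isometrically as a unital subalgebra of $M(bG)$, preserving positivity and transforms \cite[\S1.9]{rudin}. By Theorem \ref{refined}, the spectrum of $\mu$ in $M(bG)$ is the countable set $\overline{\widehat\mu(\Gamma)}$. This set contains the boundary of the spectrum of $\mu$ in the closed subalgebra $M(G)$. A compact subset of $\mathbb C$ with countable boundary equals its boundary, so $\sigma(\mu)=\overline{\widehat\mu(\Gamma)}$.
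\end{proof}

\section{The counterexamples}\label{sec.counter}

We shall detect the Wiener-Pitt phenomenon through the following standard observation.

\begin{lem}\label{mixing}
Suppose that $G$ is compact and that $\mu$ is a probability measure with natural spectrum and $\sup_{\gamma\ne0}|\widehat\mu(\gamma)|<1$. Then $\|\mu^{*j}-m_G\|\to0$.
\end{lem}
\begin{proof}
The point $1$ is isolated in $\sigma(\mu)$. Its Riesz idempotent has transform $1_{\{0\}}$ and so equals $m_G$. Hence $\mu-m_G$ has spectral radius less than $1$, and its $j$th power is $\mu^{*j}-m_G$.
\end{proof}

An infinite product of measures can violate the conclusion of this lemma, but its Fourier coefficients are products, and so they crowd together. To avoid this we add, at each stage, a term of very small mass whose coefficients dominate those of the product and are well spaced.

Here is the basic step. We are given an even function $f$ with values in $[0,1]$ and an integer $m\ge1$. For a small $t>0$ we shall choose two further functions. The first, $h$, takes its values among $t^{i/(m+1)}$, $1\le i\le m$, with $i=1$ only at $0$. The second, $R$, is the transform of a probability measure $\rho$, and has $R(\lambda)\in\{0,t,t^2,\dots\}$ for $\lambda\ne0$. Put
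\begin{equation}\label{step}
f'(\gamma,\lambda):=(f(\gamma)-2h(\gamma))R(\lambda)^2+h(\gamma)R(\lambda)+h(\gamma)1_{\{0\}}(\lambda).
\end{equation}
Then $f'(\gamma,0)=f(\gamma)$. If $h(\gamma)=t^{i/(m+1)}$ and $R(\lambda)=t^r$ with $r\ge1$, then
\begin{equation}\label{values}
f'(\gamma,\lambda)=t^{r+i/(m+1)}\big(1+O(t^{1/(m+1)})\big)
\end{equation}
with an absolute implied constant. In both applications $i$ determines $f(\gamma)$, so this value depends only on $(i,r)$. Hence, for small $t$, the new non-zero values are positive and at most $t$, and the ratio of any one of them to a larger one is at most $2t^{1/(m+1)}$.

Suppose that $f$ is the transform of a strictly positive trigonometric polynomial, and that $h$ is even and has a fixed finite support. For small $t$, both $h$ and $f-2h$ are then transforms of strictly positive polynomials too. If $R$ has finite support, the same follows for $f'$. Finally, if $f(0)=1$, then $f'(0,\cdot)$ is the transform of a probability measure $\pi$ with
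\begin{equation}\label{marginal}
\pi^{*j}\ge(1-2h(0))^j\rho^{*2j}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{counter}(i)]
We construct finite groups $G_j=G_{j-1}\times V_j$ of exponent $2$, starting from the trivial group, together with probability measures of full support on them. Write $f_j$ for the transforms.

At stage $j$ put $m=|G_{j-1}|$, list the characters of $G_{j-1}$ as $\gamma_1=0,\gamma_2,\dots,\gamma_m$, and set $h(\gamma_i)=t^{i/(m+1)}$. Here $t=1/q$ and $q$ is a large power of $2$. Let $V_j$ be the additive group of square matrices of order $2j+1$ over $\mathbb F_q$, identified with its dual by the trace pairing. Let $\rho$ be the law of $xy^T$ for independent uniformly distributed vectors $x$ and $y$. Averaging first over $x$ gives
\[
R(\lambda)=\mathbb P(\lambda y=0)=t^{\rank\lambda}.
\]
Define $f_j$ by (\ref{step}) with $f=f_{j-1}$.

By (\ref{values}) the new values lie in $[t^{2j+2},t]$. On this interval $\varepsilon\ge2t^{1/(m+1)}$ once $q$ is large, because $\varepsilon(x)=x^{o(1)}$. We also take $q$ so large that $h(0)\le j^{-2}$ and $t<\varepsilon(b)b$, where $b$ is the least value of $f_{j-1}$. Then the values of $f_j$, listed in decreasing order, satisfy the required gap condition.

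The measures are consistent, and so they define a probability measure $\mu$ on $G=\prod_jV_j\cong(\mathbb Z/2\mathbb Z)^{\mathbb N}$. Its transform extends every $f_j$, so it lies in $c_0(\Gamma)$ and its range is a sequence of the required kind.

The measure $\rho^{*2j}$ is carried by matrices of rank at most $2j$. By (\ref{marginal}), the set of points whose $V_j$-coordinate is a singular matrix has $\mu^{*j}$-measure tending to $1$. Its Haar measure is at most $\sum_{i\ge1}q^{-i}$, which tends to $0$. By Lemma \ref{mixing}, $\mu$ does not have natural spectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(ii)]
We construct even functions $f_j:\mathbb Z\to[0,1]$ with $f_j(0)=1$, each the transform of a strictly positive trigonometric polynomial, starting from $f_0=1_{\{0\}}$.

At stage $j$ choose $m=m_j$ so that $f_{j-1}$ is supported in $(-m,m)$. Put $h(\gamma)=t^{(|\gamma|+1)/(m+1)}$ on this interval and $h=0$ elsewhere. Take $t$ small enough for the basic step, smaller than every non-zero value of $f_{j-1}$, and such that $h(0)\le j^{-2}$. Let $\rho$ have density
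\[
\prod_{l=1}^N\big(1+2t\cos(2\pi3^lx)\big),
\]
where $N$ will be chosen shortly. Define $f_j(\gamma+2m\lambda):=f'(\gamma,\lambda)$ for $|\gamma|<m$ and $\lambda\in\mathbb Z$, using (\ref{step}) with $f=f_{j-1}$, and let $f_j$ vanish elsewhere. The corresponding polynomial is the restriction of a strictly positive polynomial on $\mathbb T^2$ to the points $(x,2mx)$, and so is strictly positive.

The function $N^{-1}\sum_{l\le N}\cos(2\pi3^lx)$ has mean $0$ under $m_{\mathbb T}$ and mean $t^{2j}$ under $\rho^{*2j}$. Its variance is at most $1/N$ under both. By Chebyshev's inequality and Weierstrass' theorem, for large $N$ there is a trigonometric polynomial $T_j$ with
\[
0\le T_j\le1,\qquad\int T_j\,dm_{\mathbb T}\le\frac1j,\qquad\int T_j\,d\rho^{*2j}\ge1-\frac1j .
\]
Fix such an $N$. At the next stage we require in addition that $m_{j+1}$ exceed both $m_j$ and the degree of $T_j(2m_jx)$.

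Since $f_j=f_{j-1}$ on $(-m_j,m_j)$, the functions $f_j$ converge pointwise to the transform of a probability measure $\mu$. Stage $j$ adds finitely many non-zero coefficients. By (\ref{values}) and the choice of $t$, the ratio of each new value to the next larger value is at most $2j^{-2}$. So $\widehat\mu\in c_0(\mathbb Z)$, and its non-zero values form a sequence with $a_{n+1}/a_n\to0$.

Finally, (\ref{marginal}) gives $\int T_j(2m_jx)\,d\mu^{*j}(x)\to1$, while the corresponding integrals against $m_{\mathbb T}$ tend to $0$. Lemma \ref{mixing} completes the proof.
\end{proof}

\end{document}
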